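# Error-correcting data structures without PCPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Grigorescu and de Wolf constructed data structures of nearly linear length for membership and polynomial evaluation that tolerate a constant fraction of adversarial errors. Both of their proofs rest on relaxed locally decodable codes built from PCPs of proximity. We give short, elementary proofs of both theorems. For polynomial evaluation we prove more: every query is answered, and the decoder never says "don't know". For membership, where relaxed codes are unavoidable, we construct them directly from a linearity test.

## 1. Introduction

A data structure problem is a function $f:D\times Q\to A$. A *$(t,\delta,\varepsilon,\lambda)$-data structure of length $N$* for $f$ consists of an encoder $\mathcal E:D\to\{0,1\}^N$ and a randomized decoder. For every $x\in D$ and every word $w$ that differs from $\mathcal E(x)$ in at most $\delta N$ places, we require:

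1. The decoder probes at most $t$ bits of $w$.
2. On every query $q$, it outputs $f(x,q)$ or $\bot$ with probability at least $1-\varepsilon$.
3. At most $\lambda|Q|$ queries are *lost*. A query $q$ is lost if the decoder outputs $f(x,q)$ with probability less than $1-\varepsilon$.
4. If $w=\mathcal E(x)$, no query is lost.

A structure that tolerates noise $\delta$ also tolerates any smaller noise.

In $\mathrm{Mem}_{n,s}$ we store a set $S\subseteq[n]$ with $|S|\le s$, and query $i$ asks whether $i\in S$. In $\mathrm{PolyEval}_{n,s}$ we store $g\in\mathbb Z_n[X]$ of degree at most $s$, and query $a\in\mathbb Z_n$ asks for $g(a)$. Throughout, $n\ge2$ and $1\le s\le n$. Logarithms are to base 2, and implied constants may depend on $\varepsilon$ and $\eta$.

**Theorem 1 (membership).** For all $\varepsilon,\eta\in(0,1)$ there are $t$ and $\tau>0$ such that, for all $s$ and $n$, $\mathrm{Mem}_{n,s}$ has a $(t,\tau,\varepsilon,\frac{s}{2n})$-data structure of length $O(s^{1+\eta}\log n)$.

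**Theorem 2 (polynomial evaluation).** For all $\varepsilon,\eta\in(0,1)$ and all $s$ and $n$, $\mathrm{PolyEval}_{n,s}$ has a $(t,\frac1{24},\varepsilon,0)$-data structure of length $O((s\log n)^{1+\eta})$, where
$$t=O\big(\log n\cdot\log^{O(1)}(2s\log n)\big)\le \operatorname{polylog}s\cdot\log^{1+o(1)}n .$$

**Theorem 3 (relaxed locally decodable codes).** For all $\varepsilon,\eta,\lambda\in(0,1)$ there are $t$ and $\tau>0$ such that, for all $k$, the problem $f(x,i)=x_i$ on $\{0,1\}^k\times[k]$ has a $(t,\tau,\varepsilon,\lambda)$-data structure of length $O(k^{1+\eta})$.

### Previous work

Theorem 1 is due to Chen, Grigorescu and de Wolf [CGW]. So is Theorem 2, except that they lose an arbitrarily small constant fraction $\lambda>0$ of the queries, and their noise rate depends on $\varepsilon,\eta,\lambda$. The underlying noiseless structures are those of Buhrman, Miltersen, Radhakrishnan and Venkatesh [BMRV] and of Kedlaya and Umans [KU]. I know of no later, simpler proof of either theorem.

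Both proofs in [CGW] use Theorem 3 as a black box. It was proved by Ben-Sasson, Goldreich, Harsha, Sudan and Vadhan [BGHSV] using PCPs of proximity. Goldreich's exposition [Gol] and the later constructions [CGS, AS] use them too. The PCP theorem itself now has a simpler proof [ABSSW], which still needs a multivariate low-degree test and an arithmetized NP-complete problem.

### What is new

* **Polynomial evaluation needs no relaxed decoding (§§2–3).** The probe bound has room for a factor polylogarithmic in the length, so one ordinary Reed–Muller code handles all the noise. This removes from the proof in [CGW] the relaxed codes and their non-binary version, error correction for Chinese remainder codes, the balancing of tables, the equidistribution of evaluation points, and the nested averaging arguments. It also gives $\lambda=0$ and an absolute noise rate.

* **Membership reduces directly to Theorem 3 (§4).** We use one hash function per block. This removes the balls-and-bins partition of [dW], the padding of the universe and the final amplification. One counting bound both constructs the noiseless structure and bounds the number of lost queries.

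* **Theorem 3 has a short proof without PCPs (§5).** The case $s=n$ of Theorem 1 is itself a relaxed locally decodable code, so the real difficulty lies here. Our construction uses no multivariate low-degree test, arithmetization or proof composition. To my knowledge it is the first that does not go through PCPs.

A reader who accepts Theorem 3 as a black box, as [CGW] does, can stop after §4. With §5 included, we use only textbook facts: Hall's theorem, the Chinese remainder theorem, and basic probability and algebra.

All our decoders are non-adaptive. As in the theorems of [CGW], we count probes and not running time. Our constant $t$ in Theorem 3 is exponential in $1/\eta$, whereas [BGHSV, Gol] achieve $O(1/\eta)$. The theorems ask only for a constant.

## 2. A code with polylogarithmic decoding

This section is the classical local decoding of Reed–Muller codes (see [BFLS, STV]), with parameters chosen so that §5 can reuse them.

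Fix a positive integer $r$ with $(1+1/r)^2<1+\eta$, and let $x\in\{0,1\}^k$. By padding with zeros we may assume that $k$ is a power of $2^r$ and that $\log k\ge4r^2$. This changes $k$, and any fraction of lost indices, by at most a factor depending on $r$.

Let $B$ be the power of two with $\sqrt{\log k}\le B<2\sqrt{\log k}$. Put
$$c=3r+2,\qquad q=B^{c+1},\qquad F=\mathbb F_q .$$
Choose $J\subseteq F$ of size $B^{3r}$, so that $q=|J|^{1+1/r}$. Let $m$ be the least multiple of $r$ with $|J|^m\ge k$. Then $m\le\log k\le B^2$, and
$$q^m\le(|J|^rk)^{1+1/r}=k^{1+1/r+o(1)}.\tag{1}$$

Choose $I\subseteq J^{m/r}$ of size $k^{1/r}$, and identify $[k]$ with $I^r\subseteq J^m$. Interpolation on $J^m$ gives an $m$-variate polynomial $\varphi$ of total degree less than $m|J|\le B^c$ with
$$\varphi(i)=x_i\qquad\text{for all } i\in I^r .$$

Call a univariate polynomial over $F$ *low* if its degree is less than $B^c$. Every restriction $\varphi(p+Xy)$ to a line is low. Counting roots shows that
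$$\text{two distinct low polynomials agree on at most a fraction } \tfrac1B\le\tfrac1{2r}\text{ of }F^*.\tag{2}$$

Let $\operatorname{Tr}(a)=\sum_{0\le j<\log q}a^{2^j}$ be the trace from $F$ to $\mathbb F_2$. It is additive, and for $a\ne0$ we have $\operatorname{Tr}(\beta a)=1$ for exactly half of all $\beta\in F$.

**Lemma 4.** One can encode $k$ bits into $O(k^{1+\eta})$ bits so that, after any $1/24$ fraction is flipped, each message bit can be recovered with $\operatorname{polylog}k$ probes and error probability at most $\varepsilon/k$.

*Proof.* Store $\operatorname{Tr}(\beta\varphi(p))$ for all $p\in F^m$ and $\beta\in F$. By (1), the length is $q^{m+1}=O(k^{1+\eta})$.

To decode $x_i$, pick $y\in F^m$ uniformly and read the positions $(i+\theta y,\beta)$ for all $\theta\in F^*$ and $\beta\in F$. Find a low $P$ whose string $(\operatorname{Tr}(\beta P(\theta)))_{\theta,\beta}$ is nearest to what was read, and output $P(0)$.

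By (2), the strings of distinct low polynomials differ in at least $1/4$ of their places. So $P=\varphi(i+Xy)$ unless at least $1/8$ of the bits read were flipped. Each point $i+\theta y$ is uniform, so the expected flipped fraction is at most $1/24$. By Markov's inequality the error probability is at most $1/3$. Take the majority of $O(\log(k/\varepsilon))$ runs, each making fewer than $q^2$ probes. ∎

## 3. Polynomial evaluation: proof of Theorem 2

We build a noiseless structure and encode all of it by Lemma 4. Protecting a data structure by a locally decodable code is an idea of de Wolf [dW]. The noiseless structure is that of [KU], with all small moduli in place of primes. Notation in this section is local.

Fix a large integer $C$, and put
$$L=\lceil\log n\rceil,\qquad u=\lceil\log(sL)\rceil+4C+12,\qquad d=u^C .$$
Let $m$ be least with $d^m>s$. Then $1\le m\le u$ and $d^m\le ds$. Writing exponents in base $d$ gives an $m$-variate polynomial $G$ over $\mathbb Z_n$, of degree less than $d$ in each variable, with
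$$g(a)=G(a,a^d,\dots,a^{d^{m-1}}).$$

**Shrinking the modulus.** Let $P$ be any $m$-variate polynomial over $\mathbb Z_N$, $N\ge2$, of degree less than $d$ in each variable, and let $z\in\mathbb Z_N^m$. Regard coefficients and coordinates as integers in $[0,N)$. Put $K=K(N)=4dm\lceil\log N\rceil$. We claim that
$$P(z)\text{ is determined by the values }(P\bmod N')(z\bmod N')\in\mathbb Z_{N'},\quad 2\le N'\le K.\tag{3}$$
Indeed, these values determine the *integer* $P(z)$ modulo $\operatorname{lcm}(2,\dots,K)$, and
$$0\le P(z)<d^mN^{dm}\le2^{K/2}\le\binom K{K/2}\le\operatorname{lcm}(2,\dots,K).$$
The last inequality holds because, by Legendre's formula, every prime power dividing $\binom K{K/2}$ is at most $K$.

**The noiseless structure.** Let $K_1=K(n)$ and $K_2=K(K_1)$. For all $2\le N\le K_1$ and $2\le N'\le K_2$, store the full table of $(G\bmod N)\bmod N'$ on $\mathbb Z_{N'}^m$. By two applications of (3), $G(z)$ is determined by one entry of each table, namely the entry at $(z\bmod N)\bmod N'$.

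We have $K_1\le4u^{C+1}L\le2^{(C+3)u}$, and hence
$$K_2\le4(C+3)du^2\le du^3=d^{1+3/C}.$$
So there are at most $K_1K_2\le Lu^{O(1)}$ tables. Each has at most $K_2^m\le(ds)^{1+3/C}$ entries of $O(\log u)$ bits. Thus a query reads $Lu^{O(1)}$ bits, out of a total of
$$k\le s^{1+3/C}Lu^{O(1)}=O\big((sL)^{1+4/C}\big).$$

**Adding noise.** Encode these $k$ bits by Lemma 4, with $1/C$ in place of $\eta$. For large $C$ the length is $O((s\log n)^{1+\eta})$. Since $\log k=O(u)$, each bit costs $u^{O(1)}$ probes, so a query costs $Lu^{O(1)}$ probes. By the union bound, for every query, all the bits it needs are decoded correctly with probability at least $1-\varepsilon$. ∎

## 4. Membership: proof of Theorem 1 from Theorem 3

Storing a set on an expander is the method of [BMRV], and the counting argument for (5) appears in [CGW]. We prove all that we use. Notation in this section is local. Put
$$\alpha=1/\lceil6/\varepsilon\rceil,\qquad K=2s/\alpha,\qquad M=4^{1/\alpha}K,\qquad b=\lceil\log 2n\rceil/\alpha .$$

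**Hashing.** Take an array with $b$ rows and $M$ columns. Give each $i\in[n]$ one independent uniform cell in each row. Let $\Gamma(i)$ be the set of these $b$ cells, and let $\Gamma(W)=\bigcup_{i\in W}\Gamma(i)$. With positive probability,
$$|\Gamma(W)|\ge(1-\alpha)b|W|\qquad\text{whenever }|W|\le K.\tag{4}$$

To see this, fix $W$ of size $\ell\le K$ and expose its $b\ell$ cells one at a time. Each repeats an earlier cell with conditional probability at most $K/M=4^{-1/\alpha}$. So the probability of at least $\alpha b\ell$ repeats is at most $2^{b\ell}4^{-b\ell}\le(2n)^{-\ell}$. These bounds sum to less than 1 over all nonempty $W$. Fix $\Gamma$ satisfying (4).

For a set $A$ of cells, let $T(A)=\{i:|\Gamma(i)\cap A|\ge2\alpha b\}$. Then
$$|T(A)|\le\frac{|A|}{\alpha b}\qquad\text{whenever }|A|\le sb.\tag{5}$$
Indeed, any $W\subseteq T(A)$ with $|W|\le K$ satisfies
$$(1-\alpha)b|W|\le|\Gamma(W)|\le|A|+(1-2\alpha)b|W|,$$
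so $|W|\le|A|/(\alpha b)<K$. Hence $T(A)$ has no subset of size $K$, and we may take $W=T(A)$.

**Encoding.** Given $S$, let $U=T(\Gamma(S))$. Then $S\subseteq U$, and $|U|\le K$ by (5). By (4) and Hall's theorem, there are pairwise disjoint sets $R_i\subseteq\Gamma(i)$ of size $(1-\alpha)b$, one for each $i\in U$. Write 1 in the cells of $\bigcup_{i\in S}R_i$ and 0 in all other cells.

Now *for every $i$, all but at most $2\alpha b$ cells of $\Gamma(i)$ hold the answer to query $i$*. For $i\in U$, the cells of $R_i$ do. For $i\notin U$, the cells outside $\Gamma(S)$ do.

Encode each row separately by a $(t,\tau_0,\alpha,\lambda_0)$-structure from Theorem 3, with $\lambda_0=\alpha s/(2M)$. Note that $\lambda_0$ depends only on $\alpha$. The total length is $O(bM^{1+\eta})=O(s^{1+\eta}\log n)$.

**Decoding.** On query $i$, pick a uniform row and decode the cell of $\Gamma(i)$ in that row. This takes at most $t$ probes.

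**Analysis.** Let $\tau=\alpha\tau_0$. Call a row *noisy* if more than a $\tau_0$ fraction of its encoding is flipped. At most $\alpha b$ rows are noisy. The decoder outputs the wrong bit only if one of the following happens:

* the row is noisy, which has probability at most $\alpha$;
* the cell holds the wrong answer, which has probability at most $2\alpha$;
* the row is not noisy but its decoder errs, which has probability at most $\alpha$.

The total is at most $4\alpha\le\varepsilon$, which proves condition 2.

Let $A$ be the set of lost cells in the rows that are not noisy. Then $|A|\le\lambda_0Mb=\alpha sb/2$, so $|T(A)|\le s/2$ by (5). A query $i\notin T(A)$ picks a cell of $A$ with probability less than $2\alpha$. It is therefore answered correctly with probability at least $1-6\alpha\ge1-\varepsilon$. This proves condition 3.

Without noise, $A$ and $T(A)$ are empty, which proves condition 4. ∎

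## 5. Relaxed codes without PCPs: proof of Theorem 3

We return to the notation of §2. The decoder of Lemma 4 reads a whole line. Instead, we store each line polynomial in a table that can be checked and evaluated with constantly many probes. The adversary may forge the tables of all lines through $i$, so we follow a short chain of lines from $i$ to a uniformly random point.

Several ideas here are borrowed. Encoding a univariate polynomial as a multilinear form is due to [ABSSW]. Lemma 5 is the majority argument of [BLR], applied to cubes as in [AKKLR]. Consistency tests along random walks appear in [CGS, AS], and our analysis of the walk follows that of the sum-check protocol [LFKN]. Using repetition to limit the number of lost indices comes from [BGHSV].

### 5.1 A linearity test

Let $V=F^B$. A *table* is a function $H:V^c\to\mathbb F_2$. Since $B=O(\sqrt{\log k})$ and $\log q=O(\log\log k)$, a table has only $q^{cB}=k^{o(1)}$ bits.

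For $\beta\in F^c$ and $z\in V^c$, write $\beta\cdot z=(\beta_1z_1,\dots,\beta_cz_c)$. Put
$$D_zH(u)=\sum_{e\in\{0,1\}^c}H(u+e\cdot z).$$
If $H$ is *multi-additive*, that is, additive in each of its $c$ arguments, then $D_zH(u)=H(z)$ for all $z$ and $u$. The *cube test* checks this equation at independent uniform $z,u\in V^c$. Let $\gamma=4^{-c-1}$, and call $H$ *good* if it fails the cube test with probability at most $\gamma$.

**Lemma 5.** If $H$ is good, there is a multi-additive $H^*$ such that, for every $z$,
$$\Pr_u[D_zH(u)\ne H^*(z)]\le2^{-c-2}.$$

*Proof.* Fix $z$, and take $u,v$ independent and uniform. Except with probability $2^c\gamma=2^{-c-2}$, the cube test holds at all $2^c$ pairs $(u+e\cdot z,\,v)$. In that case
$$D_zH(u)=\sum_{e,e'\in\{0,1\}^c}H\big(v+e'\cdot(u+e\cdot z)\big)=D_zH(u+v).$$
For the second equality, note that if $e'_j=0$ then the summand does not depend on $e_j$, so these terms cancel in pairs. Only $e'=(1,\dots,1)$ remains.

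Since $u$ and $u+v$ are independent and uniform, $D_zH$ takes some value $H^*(z)$ with probability at least $1-2^{-c-2}$.

Now let $z,z',z''$ agree outside argument $j$, with $z''_j=z_j+z'_j$. Let $u'$ be $u$ with $z_j$ added to argument $j$. From the definition,
$$D_{z''}H(u)=D_zH(u)+D_{z'}H(u').$$
Since $3\cdot2^{-c-2}<1$, some $u$ gives all three terms their majority values. Hence $H^*(z'')=H^*(z)+H^*(z')$. ∎

### 5.2 Comparing two polynomials with constantly many probes

Given a low polynomial $P$, write each exponent in base $B$ and replace the monomial $X^{a_1+a_2B+\dots+a_cB^{c-1}}$ by $z_{1,a_1}\cdots z_{c,a_c}$. This is a bijection $P\mapsto G_P$ from low polynomials to $F$-multilinear forms on $V^c$. It satisfies $P(\theta)=G_P(\hat\theta)$, where $\hat\theta\in V^c$ has entries $\hat\theta_{j,a}=\theta^{aB^{j-1}}$ for $1\le j\le c$ and $0\le a<B$.

The *honest table* of $P$ is $T_P=\operatorname{Tr}\circ\,G_P$. It is multi-additive, and
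$$T_P(\beta\cdot\hat\theta)=\operatorname{Tr}\big(\beta_1\cdots\beta_c\,P(\theta)\big).\tag{6}$$

For tables $H,H'$ and $\theta,\sigma\in F$, define the following test.

> **Compare$(H,\theta;H',\sigma)$.** Run the cube test on $H$ and on $H'$. For uniform $\beta\in F^c$ and $u\in V^c$, check that $D_{\beta\cdot\hat\theta}H(u)=D_{\beta\cdot\hat\sigma}H'(u)$. Accept if all three checks pass.

It makes $O(2^c)$ probes, each uniformly distributed in its table.

**Lemma 6.** One can assign a low polynomial $P_H$ to every table $H$ so that:

* (a) $P_{T_P}=P$ for every low $P$.
* (b) If $P(\theta)=P'(\sigma)$, then Compare$(T_P,\theta;T_{P'},\sigma)$ always accepts.
* (c) If $P_H(\theta)\ne P_{H'}(\sigma)$, then Compare$(H,\theta;H',\sigma)$ rejects with probability at least $\gamma$.

*Proof.* If $H$ is not good, set $P_H=0$. Otherwise consider the $F$-valued function
$$G(z)=\sum_{\beta\in(F^*)^c}\frac{H^*(\beta\cdot z)}{\beta_1\cdots\beta_c}.\tag{7}$$
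It is multi-additive because $H^*$ is. Multiplying $z_j$ by $a\in F^*$ multiplies $G(z)$ by $a$, by the change of variable $\beta_j\mapsto\beta_j/a$. So $G$ is $F$-multilinear, and we define $P_H$ by $G_{P_H}=G$.

(a) Here $H^*=T_P$. Put $g=G_P(z)$. Each $a\in F^*$ equals $\beta_1\cdots\beta_c$ for $(q-1)^{c-1}$ tuples $\beta$, an odd number. Therefore
$$G(z)=\sum_{a\in F^*}\frac{\operatorname{Tr}(ag)}a=\sum_{0\le j<\log q}g^{2^j}\sum_{a\in F^*}a^{2^j-1}=g,$$
since the inner sum is 1 for $j=0$ and 0 otherwise.

(b) This follows from multi-additivity and (6).

(c) If either table is not good, its cube test rejects with probability more than $\gamma$. Otherwise, by (7), the function
$$\beta\mapsto H^*(\beta\cdot\hat\theta)+H'^*(\beta\cdot\hat\sigma)$$
is not identically zero. It is multi-additive, so it is nonzero on at least a $2^{-c}$ fraction of $F^c$. (Start from a point where it is nonzero and randomize one argument at a time. Each step keeps it nonzero with probability $1/2$.) By Lemma 5, the last check fails with probability at least $2^{-c}-2\cdot2^{-c-2}\ge\gamma$. ∎

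### 5.3 The code

View a point of $F^m$ as $r$ blocks, each in $F^{m/r}$. For $1\le j\le r+1$, let
$$\mathcal X_j=(F^{m/r})^{j-1}\times I^{\,r-j+1}.$$
Thus $\mathcal X_1=[k]$ and $\mathcal X_{r+1}=F^m$. For $j\le r$, let $\mathcal Y_j$ be the set of vectors that vanish outside block $j$. Let $\mathcal Y_{r+1}=\{0\}$.

**Encoding.** The codeword has $r+1$ layers. Layer $j$ contains the honest table of $\varphi(p+Xy)$ for each $(p,y)\in\mathcal X_j\times\mathcal Y_j$. Within a layer, all tables are repeated equally often, so that every layer has exactly $q^{m+m/r}$ tables. This is possible because $|\mathcal X_j||\mathcal Y_j|$ is a power of two no larger than that number. By (1), the length is
$$(r+1)\,q^{m+m/r}\,q^{cB}\le k^{(1+1/r)^2+o(1)}=O(k^{1+\eta}).$$

**Decoding.** One *trial* of the claim "$x_i=v$" goes as follows.

1. Put $p_1=i$. For $j=1,\dots,r+1$, pick $y_j\in\mathcal Y_j$ uniformly, and let $H_j$ be a uniformly chosen copy of the table for $(p_j,y_j)$ in layer $j$ of the received word. Then pick $\theta_j\in F^*$ uniformly and put $p_{j+1}=p_j+\theta_jy_j$.
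2. Let $H_0$ be the honest table of the constant polynomial $v$, which the decoder computes itself, and let $\theta_0=0$. Accept if Compare$(H_j,\theta_j;H_{j+1},0)$ accepts for all $j=0,\dots,r$.

Fix a constant $R$ with $(1-\gamma/2)^R\le\varepsilon/3$. The decoder runs $R$ independent trials for each $v\in\{0,1\}$. A claim *survives* if all its trials accept. If exactly one claim survives, the decoder outputs its value $v$. Otherwise it outputs $\bot$. The total number $t$ of probes is a constant.

**If no flipped bit is probed, the true claim survives.** Let $\varphi_j=\varphi(p_j+Xy_j)$. Then $\varphi_1(0)=x_i$ and $\varphi_j(\theta_j)=\varphi_{j+1}(0)$ for $1\le j\le r$, so Lemma 6(b) applies to every comparison.

**If the last layer is intact, the false claim survives with probability at most $\varepsilon/3$.** This holds whatever the other layers contain. Consider one trial, and let $P_j=P_{H_j}$. Both $P_j$ and $\varphi_j$ are determined before $\theta_j$ is chosen. By (2) and the union bound, with probability at least $1/2$,
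$$P_j(\theta_j)=\varphi_j(\theta_j)\ \text{ implies }\ P_j=\varphi_j,\qquad\text{for all }1\le j\le r.\tag{8}$$

Suppose that (8) holds and that $P_j(\theta_j)=P_{j+1}(0)$ for all $0\le j\le r$. Since the last layer is intact, $P_{r+1}=\varphi_{r+1}$ by Lemma 6(a). If $P_{j+1}=\varphi_{j+1}$ for some $j\ge1$, then
$$P_j(\theta_j)=\varphi_{j+1}(0)=\varphi_j(\theta_j),$$
so $P_j=\varphi_j$. By downward induction $P_1=\varphi_1$, and hence $v=P_0(0)=P_1(0)=x_i$.

So when $v\ne x_i$ and (8) holds, Lemma 6(c) applies to one of the comparisons. Each trial therefore rejects with probability at least $\gamma/2$, and the bound follows from the choice of $R$.

**Adding noise.** Let
$$\tau=\frac{\varepsilon\lambda}{3t(r+1)}.$$
Then at most a fraction $\varepsilon\lambda/(3t)$ of any layer is flipped. For $j\le r$, step $j$ of the walk replaces block $j$ of the current point by a fresh uniform block. This has two consequences.

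First, for *every* $i$, the point $p_{r+1}$ is uniform in $F^m$, so each probe to the last layer is uniform in that layer. Except with probability $\varepsilon/3$, the decoder therefore behaves as if the last layer were intact. So the false claim survives with probability at most $2\varepsilon/3$. This proves condition 2. It also proves condition 4, since without noise the true claim always survives.

Second, for a *uniform* $i$, the pair $(p_j,y_j)$ is uniform in $\mathcal X_j\times\mathcal Y_j$, so every probe is uniform in its layer. Averaged over $i$, the probability of probing any flipped bit is thus at most $\varepsilon\lambda/3$. By Markov's inequality it is at most $\varepsilon/3$ for all but at most $\lambda k$ indices. On each of these indices, the true claim is the only survivor with probability at least $1-\varepsilon$. This proves condition 3.

This completes the proof of Theorem 3, and with it the proof of Theorem 1. ∎
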